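# A short proof of the matroid KKM theorem by the greedy algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of McGinnis's matroid-colored KKM theorem for polytopes. We cover the $d$-dimensional polytope by labeled cubes in general position and run the greedy algorithm on the cubes containing a given point. The algorithm selects $d+1$ cubes, and the point lies on the boundary of at most $d$ of them. So one cube stays selected when the point moves slightly, and this is enough to apply Brouwer's fixed point theorem.

## 1. The theorem and its known proofs

Faces of a polytope are nonempty, and the polytope is a face of itself. The rank function of a matroid is denoted by $r$, and $\operatorname{span}S=\{w: r(S\cup\{w\})=r(S)\}$.

**Theorem 1** (McGinnis [8], Main Theorem, with $k=d+1$). *Let $P\subset\mathbb R^d$ be a $d$-dimensional polytope, let $p\in P$, and let $M$ be a matroid of rank $d+1$ on a finite set $W$. For each $w\in W$ and each face $\sigma$ of $P$, let $A^w_\sigma\subseteq P$ be a closed set and let $y^w_\sigma\in\sigma$. Suppose that*

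$$
\tau\subseteq\bigcup_{w\in G}\ \bigcup_{\sigma\subseteq\tau}A^w_\sigma
\quad\text{for every face $\tau$ and every $G\subseteq W$ with } r(W\setminus G)<r(W). \tag{K}
$$

*Then there are a basis $\{w_1,\dots,w_{d+1}\}$ of $M$ and faces $\sigma_1,\dots,\sigma_{d+1}$ such that*

$$
\bigcap_{i=1}^{d+1}A^{w_i}_{\sigma_i}\neq\emptyset
\qquad\text{and}\qquad
p\in\operatorname{conv}\{y^{w_1}_{\sigma_1},\dots,y^{w_{d+1}}_{\sigma_{d+1}}\}.
$$

Theorem 1 contains the KKM theorem [6], Komiya's polytopal version [7], the colorful versions of Gale [4] and Frick–Zerbib [3], and the sparse versions of Soberón [12] and McGinnis–Zerbib [9].

**Previous proofs.** I know of two.

* McGinnis [8] refines a labeled triangulation until the labels on every simplex are independent. The refinement is a recursive algorithm whose analysis takes seven claims. He then applies a Sperner–Shapley theorem from [3] and passes to a limit.
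* Soberón [13] gave the simplest proof so far, in June 2026. Matroid complexes are shellable [1], so the independence complexes of parallel extensions of full-rank restrictions of $M$ are $(d-1)$-connected. He uses this connectivity to construct, over a triangulation of $P$, a map from $P$ into such a complex. This yields a face-preserving map $P\to P$, which is surjective by a degree argument. He then completes an independent set to a basis and passes to a limit over finer triangulations. His method also covers non-matroidal complexes, which are not treated here.

**What is new.** The contribution is the proof in Section 2. Like Soberón's, it uses a face-preserving map. Obtaining that map is the main difficulty in both earlier proofs. Here it is given by one explicit formula, (2), justified by the pigeonhole argument of Step 2.

The proof needs no triangulation, shellability, connectivity, extension of maps, degree, or limiting argument. Its only non-elementary input is Brouwer's theorem: *every continuous map from a nonempty compact convex subset of $\mathbb R^d$ to itself has a fixed point.* Section 3 shows that the same argument gives the version for open sets, and a sharp extension to matroids of higher rank.

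**Borrowed ideas.** Partitions of unity were used for colorful KKM theorems by Gale [4], and face-preserving maps are used in [3, 13]. The greedy algorithm is classical [2]. Placing cubes so that each point is exceptional for at most $d$ of them is a standard device of dimension theory; compare [10]. Passing to a largest cube, in Step 4, is the trick from the Vitali covering lemma.

## 2. The proof

We use one well-known fact, which also appears in [13]. For completeness we derive it from Brouwer's theorem, by the usual projection argument for the Hartman–Stampacchia inequality [5].

**Lemma.** *If $f:P\to P$ is continuous and $f(\tau)\subseteq\tau$ for every face $\tau$, then $f$ is surjective.*

*Proof.* Let $p\in P$, and let $\pi:\mathbb R^d\to P$ be the Euclidean nearest-point map, which is continuous. The map $x\mapsto\pi(x+p-f(x))$ has a fixed point $x\in P$. Put $u=p-f(x)$. Since $x$ is the point of $P$ nearest to $x+u$, it lies in the face of $P$ on which $\langle u,\cdot\rangle$ is maximal. Hence $f(x)$ lies in that face too, and so $\langle u,u\rangle=\langle u,p\rangle-\langle u,f(x)\rangle\le0$. Thus $f(x)=p$. ∎

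### Proof of Theorem 1

Call a pair $(w,\sigma)$ a *label* of a point $z\in P$ if $z\in A^w_\sigma$ and $\sigma$ is contained in the smallest face containing $z$. The elements $w$ that occur in labels of $z$ span $M$. Otherwise (K) would fail at $z$, with $G$ the set of all other elements and $\tau$ the smallest face containing $z$. For $d=0$ this already proves the theorem, so let $d\ge1$.

**Step 1: Cover $P$ by labeled cubes.** Write $Q(z,\rho)=\{x\in\mathbb R^d:\|x-z\|_\infty\le\rho\}$. The faces of $P$ and the sets $A^w_\sigma$ form a finite family of closed sets. So for each $z\in P$ there is an $\varepsilon_z>0$ such that

$$
\text{every face and every set $A^w_\sigma$ that meets $Q(z,4\varepsilon_z)$ contains $z$.} \tag{1}
$$

By compactness, finitely many of the cubes $Q(z,\varepsilon_z)$ cover $P$. Take one copy of each of these cubes for each label of its center $z$. Enlarge the copies one at a time, keeping the center and choosing a radius in $[\varepsilon_z,2\varepsilon_z]$, so that no two have facets in a common hyperplane. This is possible because only finitely many radii are forbidden each time.

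List the resulting cubes in any order as $Q_i=Q(z_i,\rho_i)$, $1\le i\le N$, with labels $(w_i,\sigma_i)$. Put $A_i=A^{w_i}_{\sigma_i}$ and $y_i=y^{w_i}_{\sigma_i}$. Every $x\in P$ has two properties.

* **(a)** The set $\{w_i:x\in Q_i\}$ spans $M$. Indeed, $x$ lies in all copies of one of the original cubes.
* **(b)** The point $x$ lies on the boundary of at most $d$ cubes $Q_i$. Indeed, only $d$ hyperplanes through $x$ are perpendicular to a coordinate axis, and each contains a facet of at most one cube.

**Step 2: Choose bases greedily.** For $x\in\mathbb R^d$ let

$$
B(x)=\bigl\{\,i:\ x\in Q_i\ \text{ and }\ w_i\notin\operatorname{span}\{w_j: j<i,\ x\in Q_j\}\,\bigr\}.
$$

That is, scan the cubes containing $x$ in order, and keep those whose element is not spanned by the earlier ones. At each stage the kept elements are distinct and independent, and they span all the scanned elements. So, by (a), for $x\in P$ we have $|B(x)|=d+1$, and $\{w_i:i\in B(x)\}$ is a basis.

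> **Claim.** For every $x\in P$, some index $i$ belongs to $B(x')$ for all $x'\in\mathbb R^d$ near $x$.

Since $|B(x)|=d+1$, property (b) gives an $i\in B(x)$ with $x$ in the interior of $Q_i$. Every $x'$ close enough to $x$ lies in $Q_i$ and, as the cubes are closed, lies in no cube that misses $x$. So moving from $x$ to $x'$ can only shrink the span that $w_i$ has to avoid. Hence $i\in B(x')$, which proves the Claim.

**Step 3: Apply the Lemma.** Let

$$
\varphi_i(x)=\operatorname{dist}\bigl(x,\ \{x'\in\mathbb R^d: i\notin B(x')\}\bigr).
$$

The set in braces contains the complement of $Q_i$, so it is nonempty and $\varphi_i$ is continuous. Clearly $\varphi_i(x)=0$ unless $i\in B(x)$. By the Claim, some $\varphi_i$ is positive at each point of $P$. Therefore

$$
f(x)=\frac{\sum_i\varphi_i(x)\,y_i}{\sum_i\varphi_i(x)}\ \in\ \operatorname{conv}\{y_i:i\in B(x)\} \tag{2}
$$

defines a continuous map $f:P\to P$.

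Suppose that $x$ lies in a face $\tau$ and $i\in B(x)$. Then $\tau$ meets $Q_i$, so $z_i\in\tau$ by (1). Since $(w_i,\sigma_i)$ is a label of $z_i$, we get $y_i\in\sigma_i\subseteq\tau$. Thus $f(\tau)\subseteq\tau$.

By the Lemma, $f(x)=p$ for some $x\in P$. For this $x$, the set $\{w_i:i\in B(x)\}$ is a basis and $p\in\operatorname{conv}\{y_i:i\in B(x)\}$.

**Step 4: Find the common point.** Let $Q_m$ be a largest cube with $m\in B(x)$. For each $i\in B(x)$, both $Q_i$ and $Q_m$ contain $x$, so

$$
\|z_i-z_m\|_\infty\le\rho_i+\rho_m\le2\rho_m\le4\varepsilon_{z_m}.
$$

Since $z_i\in A_i$, condition (1) gives $z_m\in A_i$. Hence $z_m\in\bigcap_{i\in B(x)}A_i$. ∎

## 3. Two by-products

Nothing in this section is needed for Theorem 1.

**Open sets.** McGinnis remarks that Theorem 1 also holds when all the sets $A^w_\sigma$ are open in $P$. To prove this, choose $\varepsilon_z$ so that (1) holds for faces and $P\cap Q(z,2\varepsilon_z)\subseteq A^w_\sigma$ for every label $(w,\sigma)$ of $z$. Steps 1–3 are otherwise unchanged. Step 4 is unnecessary, because $x$ itself is a common point.

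**Higher rank.** If the rank exceeds $d+1$, more cubes stay selected in Step 2. This bounds the coefficients in the convex combination. Theorem 1 is the case $n=d+1$ of the following statement.

**Theorem 2.** *Keep the hypotheses of Theorem 1, but let $M$ have any rank $n\ge d+1$. Then there are a basis $\{w_1,\dots,w_n\}$, faces $\sigma_1,\dots,\sigma_n$, and numbers $\lambda_1,\dots,\lambda_n$ with sum $1$ such that*

$$
\bigcap_{i=1}^nA^{w_i}_{\sigma_i}\ne\emptyset,\qquad
p=\sum_{i=1}^n\lambda_i\,y^{w_i}_{\sigma_i},\qquad
0\le\lambda_i\le\frac1{n-d}.
$$

*The constant $1/(n-d)$ is best possible.*

*Proof.* For $d=0$, take a basis from the labels of the only point and put $\lambda_i=1/n$. This is clearly optimal.

For $d\geq1$, follow Section 2. Now $|B(x)|=n$ for $x\in P$. By (b) and the proof of the Claim, at least $n-d$ of the numbers $\varphi_i(x)$ are positive. Let $t(x)$ be the $(n-d)$-th largest of these numbers. Then $t$ is continuous and positive on $P$. In (2), replace $\varphi_i$ by $\min(\varphi_i,t)$. Each new weight is at most $t$, and their sum is at least $(n-d)t$. So every coefficient in (2) is at most $1/(n-d)$. The rest of the proof is unchanged.

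For sharpness, let $P$ be a simplex with vertices $v_0,\dots,v_d$. Put $A^w_\sigma=P$ if $\sigma$ is a vertex, and $A^w_\sigma=\emptyset$ otherwise. Then (K) holds. Take $p=(1-d\delta)v_0+\delta(v_1+\dots+v_d)$ with $\delta>0$ small. All the faces $\sigma_i$ must be vertices, and each of $v_1,\dots,v_d$ must occur among them. So $v_0$ occurs at most $n-d$ times, and some $\lambda_i$ is at least $(1-d\delta)/(n-d)$. Since $\delta$ is arbitrarily small, the constant cannot be lowered. ∎

For example, let $P$ be a simplex with vertices $v_0,\dots,v_d$, and suppose that only the sets indexed by vertices are nonempty. Given positive integers $n_0,\dots,n_d$ with sum $n$, let $p$ have barycentric coordinates $\bigl(n_j-\frac d{d+1}\bigr)/(n-d)$. In Theorem 2, each $v_j$ must then occur more than $n_j-1$ times among the $\sigma_i$, and hence exactly $n_j$ times. This is a matroid version of the theorem of Segal-Halevi and Suksompong [11] on envy-free division among groups of prescribed sizes.
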